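\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}

\title[Degree Bounds for Graph Coloring Ideals]
{Degree Bounds for the Decomposition of \\ Graph Coloring Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The proper $k$-colorings of a graph $G$ are the zeroes of an ideal $I_{G,k}$, which Hillar and Windfeldt expressed as an intersection of coloring ideals. We make their theorem effective: every $f$ in the intersection is a combination of the defining polynomials of $I_{G,k}$ in degree at most $\deg f+k(\rho+\lceil\log_2k\rceil)$. Here $\rho=0$ for chordal graphs, and $\rho\le n-\chi(G)$ for all graphs on $n$ vertices. In particular, $K_{k+1}$ has a Nullstellensatz certificate of degree $k\lceil\log_2k\rceil$. We also show that, for every graph, a nonzero $f$ of bounded degree requires degree $\Omega(k\log\log k)$. This proves a conjecture of De~Loera, Margulies, Pernpeintner, Riedl, Rolnick, Spencer, Stasi, and Swenson. Both bounds apply to the algebraic characterization of uniquely colorable graphs.
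\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on $V=\{1,\ldots,n\}$, with edge set $E$ and chromatic number $\chi(G)$. Fix an integer $k\ge2$ and an algebraically closed field $\k$ whose characteristic does not divide $k$, and put $R=\k[x_1,\ldots,x_n]$. For $U\subseteq V$, we write $h_U^d$ for the complete homogeneous symmetric polynomial of degree $d$ in the variables indexed by $U$. Following Bayer \cite{bayer}, we use the $k$th roots of unity as colors. The proper $k$-colorings of $G$ are then the zeroes of
\[
I_{G,k}=\langle x_i^k-1: i\in V\rangle+\langle q_{ij}:\{i,j\}\in E\rangle,
\qquad q_{ij}=h_{\{i,j\}}^{k-1}=\frac{x_i^k-x_j^k}{x_i-x_j}.
\]

Suppose that $\nu$ is a proper $k$-coloring with $l$ color classes, whose largest vertices are $m_1<\cdots<m_l$. Its \emph{coloring ideal} $A_\nu$ is generated by $x_{m_l}^k-1$, the polynomials $h_{\{m_j,\ldots,m_l\}}^{k-l+j}$ for $j<l$, and the differences $x_i-x_{m_j}$ with $i$ in the class of $m_j$. The main theorem of \cite{HW} is the following decomposition.

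\begin{thm}[Hillar--Windfeldt]\label{thm_hw}
We have $I_{G,k}=\bigcap_\nu A_\nu$, the intersection being taken over the proper $k$-colorings of $G$.
\end{thm}

The proof in \cite{HW} compares varieties. It does not show how an element of the intersection is obtained from the generators of $I_{G,k}$, or in what degree. This degree determines the size of the linear systems solved by the algorithms of \cite{nulla}.

\begin{defn}[Certificates]
A \emph{certificate} for $f\in R$ is an identity
\begin{equation}\label{cert}
f=\sum_{i\in V}a_i\,(x_i^k-1)+\sum_{\{i,j\}\in E}b_{ij}\,q_{ij},\qquad a_i,b_{ij}\in R.
\end{equation}
Its \emph{degree} is the largest degree of a summand. Its \emph{coefficient degree} is the largest degree of an $a_i$ or a $b_{ij}$.
\end{defn}

Earlier work concerns mainly $f=1$, so that $G$ is not $k$-colorable. A general theorem of Lazard \cite{lazard} bounds the coefficient degree by $n(k-1)$; see \cite{DMP}. For each fixed $k\ge3$, Lauria and Nordstr\"om \cite{LN} constructed graphs that need degree $\Omega(n)$. Lower bounds are also known for graphs of large girth \cite{RT} and for sparse random graphs \cite{CRNPR}. To our knowledge, the best lower bound valid for \emph{all} graphs is that of De~Loera et al.\ \cite{DMP}, who showed that the coefficient degree is at least $k+1$ when $k>3$. They conjectured that, for every field and every $m$, it is at least $mk+1$ once $k$ is large enough.

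Our upper bound depends on how far $G$ is from being chordal.

\begin{defn}\label{def_rho}
Let $G'$ be a chordal graph on $V$ containing $G$. A partition $\sigma$ of $V$ is \emph{admissible} for $G'$ if each of its blocks is independent in $G$ and connected in $G'$. Writing $|\sigma|$ for the number of blocks, we set
\[
\rho(G)=\min_{G'}\ \max_{\sigma\text{ admissible for }G'}\ (n-|\sigma|).
\]
\end{defn}

\begin{rem}
An admissible partition has at least $\chi(G)$ blocks, so $\rho(G)\le n-\chi(G)$. Its blocks are connected by edges of $G'$ outside $G$, so $\rho(G)$ is also at most the number of edges that must be added to make $G$ chordal. In particular, $\rho(G)=0$ for chordal $G$.
\end{rem}

Our main theorem is an effective form of Theorem \ref{thm_hw}.

\begin{thm}\label{thm_main}
For every graph $G$, each $f\in\bigcap_\nu A_\nu$ has a certificate of degree at most
\[
\deg f+k\bigl(\rho(G)+\lceil\log_2k\rceil\bigr).
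\]
\end{thm}

For $G=K_{k+1}$ and $f=1$ this gives degree $k\lceil\log_2k\rceil$, where Lazard's bound is quadratic in $k$. For arbitrary graphs that are not $k$-colorable, it improves on Lazard's bound as long as $n$ is below roughly $k^2$. For chordal graphs it does not depend on $n$ at all. Gr\"obner bases of $I_{G,k}$ for chordal $G$ were found in \cite{DMP}, and we use them; what is new is the degree in which they follow from the original generators.

\begin{ex}
Let $G=K_3$ and $k=3$. The unique coloring ideal contains $g=x_1+x_2+x_3$, which has no certificate of degree $1$. The identity
\[
3g=x_1g\,q_{12}+x_1(2x_1+x_2)(q_{13}-q_{23})-3g\,(x_1^3-1)
\]
gives a certificate of degree $4=\deg g+k$.
\end{ex}

By \cite{LN}, the term $\rho(G)$ in Theorem \ref{thm_main} cannot be replaced by $o(\rho(G))$ for any fixed $k\geq 3$. The next result shows that the term $\lceil\log_2k\rceil$ cannot be replaced by a constant. It makes no assumption on the graph.

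\begin{thm}\label{thm_lower}
Let $f\in I_{G,k}$ be nonzero of degree $d$, and let $\ell\ge1$ be an integer with $(d+1)\,2^{2^\ell-1}\le k$. Then every certificate for $f$ has a summand $b_{ij}q_{ij}$ of degree at least $d+\ell k$.
\end{thm}

Taking $f=1$ and $\ell=m+1$ proves the conjecture of \cite{DMP}, with a threshold independent of the field.

\begin{cor}\label{cor_conj}
Let $m\ge1$ and $k\ge2^{2^{m+1}-1}$. If $G$ is not $k$-colorable, then every certificate for $1$ has coefficient degree at least $mk+1$.
\end{cor}

Recall that $G$ is \emph{uniquely $k$-colorable} if its proper $k$-colorings all have the same color classes, and at least one exists. The two bounds refine the characterization of such graphs in \cite{HW}.

\begin{thm}\label{thm_uvc}
Let $\nu$ be a proper coloring of $G$ with exactly $k$ color classes. The following are equivalent:
\begin{enumerate}
\item The graph $G$ is uniquely $k$-colorable.
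\item Each of the listed generators $g$ of $A_\nu$ has a certificate of degree at most $\deg g+k(\rho(G)+\lceil\log_2k\rceil)$.
\end{enumerate}
If they hold and $k\ge4$, then every certificate for the generator $x_{m_1}+\cdots+x_{m_k}$ has degree at least $1+k\lfloor\log_2\log_2k\rfloor$.
\end{thm}

\begin{rem}
The existence of a certificate of given degree is a question of linear algebra, so it is unaffected by field extension. Our results therefore hold over every field of characteristic not dividing $k$.
\end{rem}

The two bounds do not meet. They place the smallest possible degree of a certificate of non-$k$-colorability between $\Omega(k\log\log k)$ and $k\lceil\log_2k\rceil$, and we have not determined its order.

Section \ref{sec_prelim} passes to a homogeneous ideal. Section \ref{sec_chordal} treats chordal graphs, and Section \ref{sec_decomp} deduces Theorem \ref{thm_main}. Theorems \ref{thm_lower} and \ref{thm_uvc} are proved in Sections \ref{sec_lower} and \ref{sec_uvc}. In Section \ref{sec_complete}, we compare the upper bound with published computations and, in characteristic zero, reduce the remaining gap to the single graph $K_{k+1}$.

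\section{Algebraic Preliminaries}\label{sec_prelim}

Let $S=R[z]$, graded by $\deg x_i=1$ and $\deg z=k$, and consider the homogeneous ideal
\[
H_G=\langle x_i^k-z:i\in V\rangle+\langle q_{ij}:\{i,j\}\in E\rangle .
\]
We say that a homogeneous $f\in S$ \emph{vanishes on $G$} if it is zero whenever $z=1$ and $(x_1,\ldots,x_n)$ is a proper $k$-coloring of $G$.

Introduce a further variable $t$, and put
\[
p=t^k-z,\qquad \psi_U=\prod_{i\in U}(t-x_i)\quad(U\subseteq V).
\]
Since $\psi_U$ is monic, it is invertible in the ring $S((t^{-1}))$ of Laurent series in $t^{-1}$, and
\[
\frac{p}{\psi_U}=(t^k-z)\sum_{d\ge0}h_U^d\,t^{-|U|-d}.
\]
Let $\gamma_U$ be the coefficient of $t^{-1}$ in this series. Thus
\begin{equation}\label{gamma}
\gamma_U=\begin{cases}
\ x_i^k-z&\text{if }U=\{i\},\\
\ h_U^{k+1-|U|}&\text{if }2\le|U|\le k+1.
\end{cases}
\end{equation}
If $z=1$ and the $x_i$, $i\in U$, are distinct $k$th roots of unity, then $\psi_U$ divides $p$, so $\gamma_U=0$. In particular, every element of $A_\nu$ is zero at the coloring $\nu$.

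\begin{lem}\label{lem_hom}
Suppose that $z^ef\in H_G$ for every homogeneous $f\in S$ that vanishes on $G$. Then each $f\in\bigcap_\nu A_\nu$ has a certificate of degree at most $\deg f+ek$.
\end{lem}
\begin{proof}
Let $f\in\bigcap_\nu A_\nu$, so that $f$ is zero at all proper colorings. Write $f=\sum_{r=0}^{k-1}f_r$, where $f_r$ collects the terms of degree congruent to $r$ modulo $k$. The set of proper colorings is stable under multiplication by $k$th roots of unity, so each $f_r$ is zero on this set as well. Using powers of $z$, homogenize each nonzero $f_r$ to an element $\tilde f_r\in S$ of degree $\deg f_r$. By hypothesis, $z^e\tilde f_r$ is a sum of multiples of the generators of $H_G$, and we may take these multiples homogeneous of degree $\deg f_r+ek$. Now set $z=1$ and sum over $r$.
\end{proof}

\section{Chordal Graphs}\label{sec_chordal}

For $m\ge2$, let $J_m\subseteq S$ be the ideal generated by the coefficients of the negative powers of $t$ in $p/\psi_U$, as $U$ ranges over the cliques of $G$ with $|U|\le m$. In other words, $J_m$ is the smallest ideal modulo which all these series are polynomials in $t$.

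\begin{lem}\label{lem_J2}
$J_2=H_G$.
\end{lem}
\begin{proof}
The inclusion $H_G\subseteq J_2$ follows from (\ref{gamma}). Modulo $H_G$ we have $p=t^k-x_i^k$, which is divisible by $t-x_i$. The quotient takes the value $q_{ij}$ at $t=x_j$, so it is divisible by $t-x_j$ whenever $\{i,j\}\in E$. Hence $J_2\subseteq H_G$.
\end{proof}

The logarithm in Theorem \ref{thm_main} comes from the next lemma. One factor of $z$ allows us nearly to double the size of the cliques.

\begin{lem}\label{lem_double}
For all $m\ge2$, we have $zJ_{2m-1}\subseteq J_m$. Consequently, $z^eJ_{2^e+1}\subseteq H_G$ for all $e\ge0$.
\end{lem}
\begin{proof}
Let $U$ be a clique with $|U|\le2m-1$, and split it into disjoint sets $X$ and $Y$ with $|X|\le m$ and $|Y|\le m-1$. We work with Laurent series over $S/J_m$. There,
\[
a=\frac p{\psi_X},\qquad b=\frac p{\psi_Y},\qquad b_i=\frac p{\psi_{Y\cup\{i\}}}\quad(i\in X)
\]
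are polynomials in $t$. Put $\Theta=p/\psi_U$, so that $p\,\Theta=ab$. Differentiating $p=a\psi_X$ with respect to $t$ gives $p'=a'\psi_X+p\sum_{i\in X}(t-x_i)^{-1}$, and therefore
\[
p'\,\Theta=a'b+a\sum_{i\in X}b_i .
\]
Since $kz=tp'-kp$, we obtain
\[
kz\,\Theta=t\Bigl(a'b+a\sum_{i\in X}b_i\Bigr)-kab .
\]
The right-hand side is a polynomial, and $k$ is invertible. Hence $z$ times the coefficient of any negative power of $t$ in $\Theta$ is zero in $S/J_m$. This is the first assertion. The second follows by induction on $e$ from Lemma \ref{lem_J2}, because $2(2^{e-1}+1)-1=2^e+1$.
\end{proof}

The polynomials $\gamma_{U_v}$ in the following proof are, at $z=1$, the Gr\"obner basis of \cite{DMP}.

\begin{prop}\label{prop_chordal}
Let $G$ be chordal with clique number $\omega$, and let $e\ge0$ satisfy $2^e+1\ge\min\{\omega,k+1\}$. Then $z^ef\in H_G$ for every homogeneous $f$ that vanishes on $G$. In particular, this holds for $e=\lceil\log_2k\rceil$.
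\end{prop}
\begin{proof}
By Lemma \ref{lem_double}, it is enough to prove that $f\in J_{2^e+1}$. If $\omega>k$, this ideal contains $\gamma_U=1$ for a clique $U$ of size $k+1$. So assume that $\omega\le k$.

As $G$ is chordal, we can number its vertices so that each $v$, together with its smaller neighbors, forms a clique $U_v$ \cite{FG}. The polynomial $\gamma_{U_v}$ is homogeneous, lies in $J_{2^e+1}$, and vanishes on $G$. It involves no $x_u$ with $u>v$, and it is monic in $x_v$ of degree $d_v=k+1-|U_v|\ge1$. Divide $f$ by $\gamma_{U_n},\ldots,\gamma_{U_1}$ in turn. The remainder $r$ is homogeneous, vanishes on $G$, and has degree less than $d_v$ in $x_v$ for every $v$.

Each proper coloring of the vertices $1,\ldots,v-1$ extends to $v$ in exactly $d_v$ ways. It follows that the coefficients of $r|_{z=1}$, viewed as a polynomial in $x_n$, are zero at all proper colorings of $1,\ldots,n-1$. Repeating this argument for $x_{n-1},\ldots,x_1$ gives $r|_{z=1}=0$. Since $r$ is homogeneous, $r=0$.
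\end{proof}

\section{The Effective Decomposition}\label{sec_decomp}

We reduce an arbitrary graph to chordal quotients by M\"obius inversion over partitions. All the quotients are handled at once, so the factor $z^{\lceil\log_2k\rceil}$ is needed only once.

The ring $B=S/\langle x_i^k-z:i\in V\rangle$ is a free $\k[z]$-module, so it embeds in $B[z^{-1}]$. For a partition $\sigma$ of $V$, let $L_\sigma\subseteq B$ be the ideal generated by the differences $x_u-x_v$ with $u$ and $v$ in the same block.

\begin{lem}\label{lem_delta}
There is a unique $\delta_\sigma\in B[z^{-1}]$ such that $\delta_\sigma L_\sigma=0$ and $1-\delta_\sigma\in L_\sigma B[z^{-1}]$. It satisfies $z^{n-|\sigma|}\delta_\sigma\in B$. If $\sigma'$ is obtained from $\sigma$ by merging two blocks that contain $u$ and $v$ respectively, then $q_{uv}\delta_{\sigma'}=q_{uv}\delta_\sigma$.
\end{lem}
\begin{proof}
If $\delta$ and $\delta'$ both have the two properties, then $\delta=\delta\delta'=\delta'$. For existence, put $\delta_{uv}=x_uq_{uv}/(kz)$. We have $(x_u-x_v)q_{uv}=0$ in $B$, and $\delta_{uv}\equiv1$ modulo $x_u-x_v$. Choose a spanning tree on each block of $\sigma$. The product of the $\delta_{uv}$ over the $n-|\sigma|$ edges of these trees has the required properties. Finally, $\delta_{\sigma'}=\delta_\sigma\delta_{uv}$ and $q_{uv}\delta_{uv}=q_{uv}$.
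\end{proof}

Fix a chordal graph $G'$ attaining the minimum in Definition \ref{def_rho}, and write $\rho=\rho(G)$. Let $\mathcal P$ be the set of partitions admissible for $G'$, with $\pi\ge\sigma$ meaning that $\pi$ is coarser than or equal to $\sigma$. Define $\varepsilon_\sigma\in B[z^{-1}]$ for $\sigma\in\mathcal P$ by the triangular system
\begin{equation}\label{mobius}
\delta_\sigma=\sum_{\pi\in\mathcal P,\ \pi\ge\sigma}\varepsilon_\pi .
\end{equation}
Then $\varepsilon_\sigma$ is an integer combination of the $\delta_\pi$ with $\pi\ge\sigma$, so $\varepsilon_\sigma L_\sigma=0$. Applying (\ref{mobius}) to the partition into singletons gives $\sum_{\sigma\in\mathcal P}\varepsilon_\sigma=1$. Let $M\subseteq B[z^{-1}]$ be the $B$-module $z^{-\rho}H_GB$.

\begin{lem}\label{lem_eps}
Let $\sigma\in\mathcal P$, and let $\{u,v\}$ be an edge of $G'$ joining two different blocks of $\sigma$. Then $q_{uv}\varepsilon_\sigma\in M$.
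\end{lem}
\begin{proof}
We use downward induction in $\mathcal P$. Let $\sigma'$ be obtained from $\sigma$ by merging the blocks of $u$ and $v$, and multiply (\ref{mobius}) by $q_{uv}$. By induction, the terms with $\pi>\sigma$ in which $u$ and $v$ lie in different blocks belong to $M$. Hence
\[
q_{uv}\varepsilon_\sigma\equiv q_{uv}\delta_\sigma-q_{uv}\sum_{\pi\in\mathcal P,\ \pi\ge\sigma'}\varepsilon_\pi\pmod M .
\]
If $\sigma'\in\mathcal P$, the right-hand side equals $q_{uv}(\delta_\sigma-\delta_{\sigma'})$, which is zero by Lemma \ref{lem_delta}.

Suppose that $\sigma'\notin\mathcal P$. Its blocks are connected in $G'$, so some edge $\{u',v'\}$ of $G$ must join the block of $u$ to the block of $v$. No admissible partition is then coarser than $\sigma'$, and the sum is empty. Moreover, $q_{uv}\equiv q_{u'v'}$ modulo $L_\sigma$, so $q_{uv}\delta_\sigma=q_{u'v'}\delta_\sigma$. This lies in $M$ because $q_{u'v'}\in H_G$ and $z^\rho\delta_\sigma\in B$.
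\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $f\in S$ be homogeneous and vanish on $G$, and put $e=\lceil\log_2k\rceil$. For $\sigma\in\mathcal P$, let $G'/\sigma$ be the simple graph obtained by contracting each block to a vertex. It is chordal, since the blocks are connected and contracting an edge preserves chordality.

The blocks are independent in $G$, so every proper coloring of $G'/\sigma$ pulls back to a proper coloring of $G$. Thus, after identifying the variables within each block, $f$ vanishes on $G'/\sigma$. Proposition \ref{prop_chordal} now shows that, in $B$,
\[
z^ef\in L_\sigma+\langle q_{uv}:\{u,v\}\text{ is an edge of }G'\text{ joining different blocks of }\sigma\rangle .
\]
Multiplying by $\varepsilon_\sigma$ and using Lemma \ref{lem_eps}, we find that $z^ef\varepsilon_\sigma\in M$. Summing over $\sigma$ gives $z^ef\in M$. Therefore $z^{\rho+e}f\in H_G$, and the theorem follows from Lemma \ref{lem_hom}.
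\end{proof}

\section{Lower Bounds}\label{sec_lower}

We construct a linear functional that is nonzero on $f$ but kills all low-degree multiples of the generators. This is the standard method of designs \cite{buss}; see \cite{RT} for its use with $I_{G,k}$. The functional is read off from a Laurent polynomial obtained by truncating an inclusion--exclusion formula.

We first need a family of integer tensors with equal projections and no repeated indices. Such families are the hollow crystals of Ciardo and \v Zivn\'y \cite{CZ}. Here the indices must also be increasing, so we give a direct construction, modeled on the usual way of filling horns in a simplicial abelian group. Let $d_i$ denote deletion of the $i$th letter of a word of integers, extended linearly to formal combinations of words.

\begin{lem}\label{lem_words}
For every $\ell\ge1$, there exist $\mu_0,\ldots,\mu_\ell$ with the following properties:
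\begin{enumerate}
\item $\mu_r$ is an integer combination of strictly increasing words of length $r$ in the letters $1,\ldots,2^\ell-1$, and $\mu_0$ is the empty word.
\item $d_i\mu_r=\mu_{r-1}$ whenever $1\le i\le r\le\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
We construct $\mu_r$ by induction on $r$, arranging also that all its letters are multiples of $g=2^{\ell-r}$. Thus the letters of $\mu_{r-1}$ are multiples of $2g$. Let $s_i$ insert the letter $w_{i-1}+g$ into position $i$ of a word $w$, where $w_0=0$. We have
\[
d_is_i=\mathrm{id},\qquad d_js_i=s_id_{j-1},\qquad d_{j-1}d_i=d_id_j\qquad(j>i).
\]
Set $\lambda_{r+1}=0$ and, for $i=r,\ldots,1$, define
\[
\eta_i=\mu_{r-1}-d_i\lambda_{i+1},\qquad\lambda_i=\lambda_{i+1}+s_i\eta_i .
\]

We claim that $d_j\lambda_i=\mu_{r-1}$ for $i\le j\le r$. For $j=i$ this follows from $d_is_i=\mathrm{id}$. For $j>i$, downward induction on $i$ gives $d_j\lambda_{i+1}=\mu_{r-1}$. Hence
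\[
d_{j-1}\eta_i=\mu_{r-2}-d_id_j\lambda_{i+1}=\mu_{r-2}-d_i\mu_{r-1}=0,
\]
so $d_js_i\eta_i=0$ and the claim follows.

Next we check, again by downward induction, that every word of $\lambda_i$ is strictly increasing, that its letters are multiples of $g$ lying strictly between $0$ and $2^\ell$, and that its first $i-1$ letters are multiples of $2g$. A word $w$ of $\eta_i$ either occurs in $\mu_{r-1}$ or is obtained from a word of $\lambda_{i+1}$ by deleting the $i$th letter. In both cases $w_1,\ldots,w_{i-1}$ are multiples of $2g$ and $w_i-w_{i-1}\ge2g$, where we put $w_r=2^\ell$. Therefore $s_iw$ has the stated form. We may take $\mu_r=\lambda_1$.
\end{proof}

\begin{ex}
For $\ell=2$, we obtain $\mu_1=(2)$ and $\mu_2=(1,2)+(2,3)-(1,3)$.
\end{ex}

Now let $d$ and $\ell$ be as in Theorem \ref{thm_lower}. For a letter $a$, put $c(a)=(d+1)2^{a-1}$. Every increasing word $w$ of length $r$ in the letters $1,\ldots,2^\ell-1$ satisfies
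\begin{equation}\label{super}
\sum_{j<i}c(w_j)\le c(w_i)-(d+1)\quad(1\le i\le r),\qquad\sum_{j=1}^rc(w_j)\le k-(d+1).
\end{equation}
For a vertex $v$ and a letter $a$, define the Laurent polynomial
\[
\Psi_{v,a}=1-\prod_{v<u\le n}\Bigl(1-(x_u/x_v)^{c(a)}\Bigr).
\]
For $T=\{v_1<\cdots<v_r\}\subseteq V$ with $r\le\ell$, put
\[
\Psi_T=\sum_w\mu_r(w)\prod_{i=1}^r\Psi_{v_i,w_i},
\]
where $\mu_r(w)$ is the coefficient of $w$ in $\mu_r$. In particular, $\Psi_\emptyset=1$. Fix a monomial $x^\alpha\in R$ of degree $d$, and let
\[
F=x^\alpha\sum_{|T|\le\ell}(-1)^{|T|}\Psi_T .
\]
This Laurent polynomial is homogeneous of degree $d$. For $\beta\in\mathbb Z^n$, let $|\beta|$ be the sum of the entries, and let $\bar\beta$ be the vector of their residues in $\{0,\ldots,k-1\}$.

\begin{lem}\label{lem_level}
If $x^\beta$ occurs in $x^\alpha\Psi_T$, then $|\bar\beta|\ge d+k|T|$.
\end{lem}
\begin{proof}
Each monomial of $\Psi_{v,a}$ has the form $\prod_{u\in Y}(x_u/x_v)^{c(a)}$, where $Y$ is a nonempty set of vertices larger than $v$. Let $w$ be a word that contributes $x^\beta$. By (\ref{super}),
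\[
\beta_{v_i}\le d+\sum_{j<i}c(w_j)-c(w_i)<0\qquad(v_i\in T),
\]
while $0\le\beta_u\le d+\sum_jc(w_j)<k$ for $u\notin T$. Thus $\bar\beta_u\ge\beta_u+k$ for $u\in T$, and $\bar\beta_u=\beta_u$ otherwise. Since $|\beta|=d$, the lemma follows.
\end{proof}

\begin{lem}\label{lem_cancel}
For vertices $u<v$, we have
\[
F\equiv(-1)^\ell x^\alpha\sum_{|T|=\ell,\ u\notin T}\Psi_T\pmod{x_u-x_v}.
\]
\end{lem}
\begin{proof}
Modulo $x_u-x_v$, we have $\Psi_{u,a}\equiv1$ for every letter $a$. By Lemma \ref{lem_words}(2), it follows that $\Psi_{T\cup\{u\}}\equiv\Psi_T$ whenever $u\notin T$ and $|T|<\ell$. These two terms occur in $F$ with opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Choose $x^\alpha$ to be a monomial of degree $d$ occurring in $f$. Define a linear map $\Lambda:R\to\k$ by letting $\Lambda(x^\theta)$ be the sum of the coefficients in $F$ of all $x^\beta$ with $\beta\equiv\theta\pmod k$. Clearly $\Lambda$ kills every multiple of $x_i^k-1$.

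If $|\theta|\le d$, then Lemma \ref{lem_level} shows that only $T=\emptyset$ contributes to $\Lambda(x^\theta)$. Since $d<k$, this value is $1$ for $\theta=\alpha$ and $0$ otherwise. Hence $\Lambda(f)\ne0$. Applying $\Lambda$ to a certificate (\ref{cert}), we find an edge $\{u,v\}$ with $u<v$, and a monomial $x^\theta$ of $b_{uv}$, such that $\Lambda(x^\theta q_{uv})\ne0$. Let $D=|\theta|+k-1$. It remains to show that $D\ge d+\ell k$.

Since $F$ is homogeneous, $D\equiv d\pmod k$. Modulo $k$, the exponent vectors of the $k$ monomials of $x^\theta q_{uv}$ run exactly once through all $\beta$ such that $|\beta|\equiv d$ and
\begin{equation}\label{agree}
\beta_j\equiv\theta_j\pmod k\qquad\text{for all }j\ne u,v .
\end{equation}
So $\Lambda(x^\theta q_{uv})$ is the sum of the coefficients in $F$ of all $x^\beta$ satisfying (\ref{agree}). This sum does not change if a multiple of $x_u-x_v$ is added to $F$. By Lemma \ref{lem_cancel}, some $x^\beta$ satisfying (\ref{agree}) occurs in some $x^\alpha\Psi_T$ with $|T|=\ell$. Lemma \ref{lem_level} then gives
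\[
|\theta|\ge\sum_{j\ne u,v}\bar\beta_j\ge d+\ell k-2(k-1).
\]
Thus $D\ge d+\ell k-(k-1)$. As $D\equiv d\pmod k$, we conclude that $D\ge d+\ell k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_conj}]
Apply Theorem \ref{thm_lower} with $f=1$ and $\ell=m+1$. Some $b_{ij}$ has degree at least $(m+1)k-(k-1)=mk+1$.
\end{proof}

\section{Unique Vertex Colorability}\label{sec_uvc}

\begin{proof}[Proof of Theorem \ref{thm_uvc}]
$(1)\Rightarrow(2)$: A coloring ideal depends only on the color classes. So the intersection in Theorem \ref{thm_main} is the single ideal $A_\nu$, and the theorem applies to its generators.

$(2)\Rightarrow(1)$: The generators of $A_\nu$ lie in $I_{G,k}$, so they are zero at every proper coloring $\nu'$. The differences among them force $\nu'$ to be constant on the classes of $\nu$. Starting from $m_k$, the remaining generators leave at most $k,k-1,\ldots,1$ choices for the colors of $m_k,m_{k-1},\ldots,m_1$. Hence $G$ has at most $k!$ proper colorings, and these are the relabelings of $\nu$.

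For the last assertion, apply Theorem \ref{thm_lower} with $d=1$. Its hypothesis reads $2^{2^\ell}\le k$, which holds for $\ell=\lfloor\log_2\log_2k\rfloor$.
\end{proof}

\section{Complete Graphs and the Remaining Gap}\label{sec_complete}

By Theorem \ref{thm_main}, the polynomial $1$ has a certificate for $K_{k+1}$ of coefficient degree at most $k(\lceil\log_2k\rceil-1)+1$. The minimal coefficient degrees over several small prime fields were computed in \cite{DMP}. The table compares our bound with the largest value reported there for each $k$.

\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$k$ & 3 & 4 & 5 & 6 & 7 & 8\\
\hline
Computed in \cite{DMP} & 4 & 5 & 11 & 13 & $\ge15$ & $\ge17$\\
Theorem \ref{thm_main} & 4 & 5 & 11 & 13 & 15 & 17\\
\hline
\end{tabular}
\end{center}

According to these computations, then, our bound is attained for each $3\le k\le8$ in a suitable characteristic, and the last two lower bounds are exact. Smaller values occur in some characteristics, for example in characteristic $2$.

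In characteristic zero, no graph does better than $K_{k+1}$. The proof is an algebraic version of the Becker--Gottlieb transfer \cite{BG}: we sum over all colors for the last vertex and subtract those already in use.

\begin{prop}\label{prop_transfer}
Let $\k$ have characteristic zero. If $1$ has a certificate of degree at most $D$ for some graph, then it has one for $K_{k+1}$.
\end{prop}
\begin{proof}
Adding vertices and edges preserves certificates. It therefore suffices to pass from $K_{N+1}$ to $K_N$ when $N>k$. Write $y=x_{N+1}$, and define a $\k[x_1,\ldots,x_N]$-linear map $\tau$ by
\[
\tau(y^s)=\sum_{\zeta^k=1}\zeta^s-\sum_{i=1}^Nx_i^s .
\]
This map does not raise degrees, and $\tau(1)=k-N\ne0$. If $r\in\{0,\ldots,k-1\}$ is the residue of $s-1$ modulo $k$, then
\begin{align*}
\tau\bigl(y^s(y^k-1)\bigr)&=-\sum_{i\le N}x_i^s(x_i^k-1),\\
\tau\bigl(y^sq_{j,N+1}\bigr)&=k\bigl(x_j^r-x_j^{s+k-1}\bigr)-\sum_{i\le N,\ i\ne j}x_i^sq_{ij}.
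\end{align*}
The difference $x_j^r-x_j^{s+k-1}$ is a multiple of $x_j^k-1$. So $\tau/(k-N)$ takes a certificate for $K_{N+1}$ to a certificate for $K_N$ of no larger degree.
\end{proof}

We expect that in characteristic zero the minimal degree for $K_{k+1}$ is exactly $k\lceil\log_2k\rceil$. By Proposition \ref{prop_transfer}, this would be the optimal lower bound for all graphs that are not $k$-colorable. We have not been able to prove it. Our argument loses a second logarithm because the alphabet in Lemma \ref{lem_words} has exponential size and its letters are then used as exponents.

\end{document}
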